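\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[BTP manifolds with constant holomorphic sectional curvature]{Bismut torsion-parallel manifolds with constant holomorphic sectional curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Q. Wang and Zheng states that a balanced Bismut torsion-parallel (BTP) manifold with constant Chern holomorphic sectional curvature is K\"ahler or Chern flat. For a nonzero constant it was found independently by H. Wang. Both proofs rest on a structural analysis of the Lie algebra defined by the Chern torsion. In this article we replace that analysis by one observation: a shortest vector whose adjoint operator has eigenvalue $1$ is a direction of zero holomorphic sectional curvature. The resulting proof starts from the Bianchi identity and needs no Lie theory beyond Engel's theorem. It does not use the balanced condition, so it covers the non-balanced case, due to Chen and Zheng, at the same time.
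\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}\label{intro}

The subject of this article goes back to an old question about the Hermitian analogues of complex space forms:

\begin{conjecture}[{\bf Constant Holomorphic Sectional Curvature Conjecture}] \label{conj1}
If the Chern holomorphic sectional curvature of a compact Hermitian manifold is a constant $c$, then the metric is K\"ahler for $c\neq 0$ and Chern flat for $c=0$.
\end{conjecture}

Here $R$ denotes the Chern curvature of a Hermitian manifold $(M^n,g)$, and the holomorphic sectional curvature is the function $H(x)=R_{x\bar xx\bar x}/|x|^4$ on nonzero vectors of type $(1,0)$. Outside the K\"ahler setting $H$ sees only a symmetrization of $R$, which is the source of the difficulty.

For surfaces the conjecture was settled by Balas and Gauduchon \cite{BG} and by Apostolov, Davidov and Muskarov \cite{ADM}. In higher dimensions its two halves have turned out differently. A recent preprint of Q. Wang and Zheng \cite{WZcompact} proves the case $c\neq 0$, by a long argument that uses compactness. For $c=0$, Qin and Tian \cite{QT} have constructed compact balanced counterexamples in each dimension $n\geq 7$. As usual, {\em balanced} means that the K\"ahler form satisfies $d(\omega^{n-1})=0$.

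A Hermitian metric is called {\em Bismut torsion-parallel} (BTP) if the torsion of its Bismut connection is parallel under that connection; see Zhao and Zheng \cite{ZhaoZ}. For such metrics both halves of the conjecture hold, even locally. Chen and Zheng \cite{ChenZ} treated non-balanced BTP manifolds and balanced BTP threefolds. Q. Wang and Zheng treated balanced fourfolds in \cite{WZ4}, and then proved the following in \cite[Theorems 1 and 2]{WZ}. The case $c\neq 0$ was obtained independently by H. Wang \cite{HWang}.

\begin{theorem}[\cite{WZ}] \label{thm1}
A balanced BTP manifold, compact or not, whose Chern holomorphic sectional curvature is constant is K\"ahler or Chern flat.
\end{theorem}

Our purpose is to give a short proof of Theorem \ref{thm1}. The argument takes place in one tangent space and makes no use of the balanced condition, so it yields a stronger statement:

\begin{theorem} \label{thm2}
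Let $(M^n,g)$ be a BTP manifold, and let $p\in M$ be a point at which $H$ has the same value $c$ in all directions. If $c=0$, then the Chern curvature vanishes at $p$. If $c\neq 0$, then the Chern torsion vanishes at $p$.
\end{theorem}

Since a metric with zero Chern torsion is K\"ahler, Theorem \ref{thm1} follows by applying Theorem \ref{thm2} at every point.

Let us compare the proof with the earlier ones. All of them use the fact that the Chern torsion $T$ of a BTP metric is a Lie bracket on $T^{1,0}_pM$ (\cite{ZhaoZ}, \cite{Ni}). In \cite{WZ} the case $c\leq 0$ follows from a square sum formula, and most of the work concerns $c>0$. That case is divided into three according to the derived series, and is handled by eigenvalue estimates for the Bismut Ricci tensor, the Levi decomposition and a cohomological argument. H. Wang \cite{HWang} treats $c\neq 0$ in three stages. Trace identities along the radical show that the Lie algebra is solvable, Lie's theorem and a study of the weights show that it is nilpotent, and a computation with a central vector shows that it is abelian. Both proofs use the balanced condition.

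The new ingredient here is Proposition \ref{prop-nil}, which reaches nilpotency in a few lines and assumes only that $H$ has no zero at $p$. If some $T(x,\cdot)$ has eigenvalue $1$, we take a shortest such $x$ and find that $H(x)=0$. The radical, the Levi decomposition, Lie's theorem and the eigenvalue estimates all become unnecessary. We keep two short steps from the earlier proofs, and prove them in full: H. Wang's central vector argument \cite[\S 7]{HWang}, and the square sum argument of \cite[\S 3]{WZ}, from which we remove the balanced hypothesis.

Minimizing length along orbits is a classical device of Kempf and Ness \cite{KempfNess}. Two recent papers contain related ideas. In a problem about Hermitian connections with parallel torsion, Chen and Zheng \cite{ChenZpar} force $c=0$ by means of a vector orthogonal to its images under the holonomy algebra, which they find by weight theory. Lin and Ren \cite{LinRen} use Engel's theorem to obtain nilpotency of a Chern torsion algebra in a rigidity problem involving positive holomorphic sectional curvature.

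The plan is as follows. In \S 2 we derive the curvature identities that we need. Theorem \ref{thm2} is proved in \S 3 for $c=0$ and in \S 4 for $c\neq 0$. In \S 5 we record a consequence for BTP metrics whose holomorphic sectional curvature is not constant.

\vspace{0.3cm}

\section{Preliminaries}

Let $(M^n,g)$ be a Hermitian manifold, with $g=\langle\, ,\rangle$ extended complex bilinearly. We write $\nabla$, $T$, $R$ for the Chern connection and its torsion and curvature, and $\nabla^b$, $T^b$, $R^b$ for their Bismut counterparts. Fix $p\in M$ and give $V=T^{1,0}_pM$ the Hermitian inner product $(x,y)=\langle x,\bar y\rangle$. The letters $x,y,u,v,z$ will denote vectors in $V$, and $R_{x\bar yu\bar v}=(R(x,\bar y)u,v)$. The Chern connection satisfies
\[
T(x,y)\in V, \qquad T(x,\bar y)=0, \qquad R(x,y)=0, \qquad \overline{R_{x\bar yu\bar v}}=R_{y\bar xv\bar u}.
\]
For $x\in V$ put
\[
L_x=T(x,\cdot)\in\End(V), \qquad m_x=L_x^{\ast}x\in V, \qquad D_x=R^b(x,\bar x)|_V\in\End(V).
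\]
The operator $D_x$ is self-adjoint because $\nabla^b$ is metric. The skew-symmetry of $T$ gives
\begin{equation} \label{eq:m}
(L_yx,x)=-(L_xy,x)=-(y,m_x).
\end{equation}

An endomorphism $\phi$ of $V$ acts on skew-symmetric bilinear maps $P\colon V\times V\to V$ by
\[
(\pi(\phi)P)(x,y)=\phi (P(x,y))-P(\phi x,y)-P(x,\phi y).
\]
This is the differential of the natural action of $GL(V)$ on $\Lambda^2V^{\ast}\otimes V$, under which $U(V)$ preserves the induced inner product. Hence
\begin{equation} \label{eq:pi}
\pi([\phi,\psi])=[\pi(\phi),\pi(\psi)], \qquad \pi(\phi^{\ast})=\pi(\phi)^{\ast}.
\end{equation}
We call $\phi$ a {\em derivation} if $\pi(\phi)T=0$.

The two connections are related by the standard formula (see \cite[\S 2]{ZhaoZ})
\begin{equation} \label{eq:Gamma}
\nabla=\nabla^b+\Gamma, \qquad \Gamma_x|_V=L_x, \qquad \Gamma_{\bar x}|_V=-L_x^{\ast},
\end{equation}
where $\Gamma$ is a real tensor. It follows that
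\begin{equation} \label{eq:Tb}
T^b(x,y)=-T(x,y), \qquad T^b(x,\bar x)=\Gamma_{\bar x}x-\Gamma_x\bar x=\overline{m_x}-m_x.
\end{equation}
In particular, the BTP condition $\nabla^bT^b=0$ implies $\nabla^bT=0$, and therefore $\nabla^b\Gamma=0$.

The next two lemmas are known: compare \cite[Proposition 1.5]{ZhaoZ} and \cite[Lemma 8]{ChenZ}. We prove them in the form that we will use. Set
\begin{equation} \label{eq:E}
E(x,u):=\re\big((\pi(L_x^{\ast})T)(x,u),\,u\big)=|L_xu|^2-|L_x^{\ast}u|^2+\re(m_x,m_u).
\end{equation}
The second equality holds because $(\pi(L_x^{\ast})T)(x,u)=L_x^{\ast}L_xu+L_um_x-L_xL_x^{\ast}u$.

\begin{lemma} \label{lemma1}
Let $(M^n,g)$ be a BTP manifold. Then $L_x$ and $D_x$ are derivations for every $x\in V$. In particular, $(V,T)$ is a complex Lie algebra. Moreover, for all $x,u\in V$,
\begin{align}
R_{x\bar xu\bar u}&=\re R_{u\bar xx\bar u}+E(x,u), \label{eq:skew}\\
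(D_xu,u)&=R_{x\bar xu\bar u}+|L_x^{\ast}u|^2-|L_xu|^2-2\re(m_x,m_u). \label{eq:compare}
\end{align}
\end{lemma}

\begin{proof}
Since $\nabla^bT=0$, the curvature of $\nabla^b$ annihilates $T$, so $D_x$ is a derivation. By \eqref{eq:Gamma} we also have, on $V\times V$,
\[
\nabla_xT=\pi(L_x)T, \qquad \nabla_{\bar x}T=-\pi(L_x^{\ast})T.
\]
We substitute these in the first Bianchi identity \cite[Chapter III, Theorem 5.3]{KN},
\[
{\mathfrak S}\,R(X,Y)Z={\mathfrak S}\,\big\{(\nabla_XT)(Y,Z)+T(T(X,Y),Z)\big\},
\]
where ${\mathfrak S}$ is the cyclic sum. The vector ${\mathcal J}=(\pi(L_x)T)(y,u)$ equals ${\mathfrak S}\,T(x,T(y,u))$, so for the triple $(x,y,u)$ the identity reads $0=3{\mathcal J}-{\mathcal J}$. Thus $L_x$ is a derivation, which is the Jacobi identity. For the triple $(x,u,\bar x)$ it reads
\[
R(u,\bar x)x-R(x,\bar x)u=(\nabla_{\bar x}T)(x,u)=-(\pi(L_x^{\ast})T)(x,u).
\]
Pairing with $u$ and taking real parts gives \eqref{eq:skew}.

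Finally, $\nabla^b\Gamma=0$ implies $R(X,Y)=R^b(X,Y)+[\Gamma_X,\Gamma_Y]+\Gamma_{T^b(X,Y)}$. By \eqref{eq:Gamma} and \eqref{eq:Tb},
\[
R(x,\bar x)|_V=D_x-[L_x,L_x^{\ast}]-L_{m_x}-L_{m_x}^{\ast}.
\]
Applying this to $u$, pairing with $u$ and using \eqref{eq:m}, we get \eqref{eq:compare}.
\end{proof}

\begin{lemma} \label{lemma2}
Let $(M^n,g)$ be a BTP manifold with $H\equiv c$ at $p$. Then for all $x,u\in V$,
\begin{align}
4R_{x\bar xu\bar u}&=2c\big(|x|^2|u|^2+|(x,u)|^2\big)+3E(x,u)-E(u,x), \label{eq:R}\\
4(D_xu,u)&=2c\big(|x|^2|u|^2+|(x,u)|^2\big)-2|L_xu|^2+|L_x^{\ast}u|^2+|L_u^{\ast}x|^2-6\re(m_x,m_u). \label{eq:D}
\end{align}
\end{lemma}

\begin{proof}
Put $v=x+tu$ in $R_{v\bar vv\bar v}=c|v|^4$ and compare the coefficients of $t\bar t$:
\[
R_{x\bar xu\bar u}+R_{u\bar ux\bar x}+R_{u\bar xx\bar u}+R_{x\bar uu\bar x}=2c\big(|x|^2|u|^2+|(x,u)|^2\big).
\]
The last two terms on the left are conjugate. Let $r$ be their real part. By \eqref{eq:skew}, the first two terms are $r+E(x,u)$ and $r+E(u,x)$. Solving for $r$ gives \eqref{eq:R}. Substituting \eqref{eq:R} and \eqref{eq:E} in \eqref{eq:compare}, and using $|L_ux|=|L_xu|$, gives \eqref{eq:D}.
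\end{proof}

\vspace{0.3cm}

\section{The case when $c=0$}

We follow the square sum argument of \cite[Proposition 1]{WZ}. Without the balanced condition an extra term appears. It is the sum of a derivation and its adjoint, and for that reason it drops out.

\begin{proof}[{\bf Proof of Theorem \ref{thm2} when $c=0$.}]
Let $e_1,\ldots,e_n$ be a unitary basis of $V$, and write $L_i=L_{e_i}$ and $\chi=\sum_i m_{e_i}$. An operator and its adjoint have the same Hilbert--Schmidt norm, so
$\sum_i|L_u^{\ast}e_i|^2=\sum_i|L_ue_i|^2=\sum_i|L_iu|^2$.
Also $(\chi,m_u)=-(L_\chi u,u)$ by \eqref{eq:m}. Summing \eqref{eq:D} over $x=e_1,\ldots,e_n$ therefore gives
\begin{equation} \label{eq:S}
4\sum_iD_{e_i}=\sum_i[L_i,L_i^{\ast}]+3(L_\chi+L_\chi^{\ast}).
\end{equation}
Consider the linear functional $\mu(\phi)=(\pi(\phi)T,T)$ on $\End(V)$. If $\phi$ is a derivation, then \eqref{eq:pi} shows that
\[
\mu(\phi)=\mu(\phi^{\ast})=0, \qquad \mu([\phi,\phi^{\ast}])=\big(\pi(\phi)\pi(\phi^{\ast})T,T\big)=|\pi(\phi^{\ast})T|^2.
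\]
Since $D_{e_i}$, $L_i$ and $L_\chi$ are derivations, applying $\mu$ to \eqref{eq:S} leaves
\begin{equation} \label{eq:square}
\sum_i|\pi(L_i^{\ast})T|^2=0.
\end{equation}
Hence $\pi(L_x^{\ast})T=0$ for every $x$, and so $E=0$. Now \eqref{eq:R} gives $R_{x\bar xu\bar u}=0$ for all $x$ and $u$. Polarizing in $x$ and in $u$ separately, we conclude that $R=0$ at $p$.
\end{proof}

\vspace{0.3cm}

\section{The case when $c\neq 0$}

The main step does not require $H$ to be constant.

\begin{proposition} \label{prop-nil}
Let $(M^n,g)$ be a BTP manifold. If $H(x)\neq 0$ for every nonzero $x\in V$, then $L_x$ is nilpotent for every $x\in V$.
\end{proposition}

\begin{proof}
Suppose that some $L_x$ has a nonzero eigenvalue. Rescaling $x$, we see that the closed set
\[
\Sigma=\{x\in V:\ \det(I-L_x)=0\}
\]
is not empty. Choose $x\in\Sigma$ of least length, and note that $x\neq 0$.

Let $\phi$ be any derivation. For $t\in\C$, the map $e^{t\phi}$ is an automorphism of $(V,T)$. Thus $L_{e^{t\phi}x}=e^{t\phi}L_xe^{-t\phi}$, and $e^{t\phi}x\in\Sigma$. The function
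\[
|e^{t\phi}x|^2=|x|^2+2\re\big(t\,(\phi x,x)\big)+O(|t|^2)
\]
therefore has a minimum at $t=0$, which means that $(\phi x,x)=0$.

Taking $\phi=L_y$ for all $y$, we get $m_x=0$ from \eqref{eq:m}. So $L_x^{\ast}x=L_xx=0$, and \eqref{eq:compare} with $u=x$ becomes $R_{x\bar xx\bar x}=(D_xx,x)$. Taking $\phi=D_x$, we get $H(x)=0$, a contradiction.
\end{proof}

Engel's theorem \cite[\S\S 3.2--3.3]{Humphreys} states that a nonzero finite-dimensional Lie algebra whose adjoint operators are all nilpotent is itself nilpotent, and has nonzero center. With a central vector at hand, we finish as H. Wang does in \cite[\S 7]{HWang}.

\begin{proof}[{\bf Proof of Theorem \ref{thm2} when $c\neq 0$.}]
By Proposition \ref{prop-nil} and Engel's theorem, there is a unit vector $z\in V$ with $L_z=0$. Then $m_z=0$, and \eqref{eq:D} reduces to
\[
(D_zu,u)=\frac c2\big(|u|^2+|(z,u)|^2\big)+\frac14|L_u^{\ast}z|^2.
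\]
The Hermitian form $u\mapsto|L_u^{\ast}z|^2$ is nonnegative and vanishes at $z$, so it is diagonal in some unitary basis $e_1,\ldots,e_n$ with $e_1=z$. Write $T(e_i,e_k)=\sum_jT^j_{ik}e_j$. In this basis $D_z$ is diagonal, with entries
\[
d_1=c, \qquad d_i=\frac c2+\frac14\sum_k|T^1_{ik}|^2 \quad (i\geq 2).
\]
Since $D_z$ is a derivation,
\[
(d_i+d_k-d_j)\,T^j_{ik}=0 \qquad (1\leq i,j,k\leq n).
\]
As $e_1$ is central, only components with $i,k\geq 2$ can be nonzero. If $T^1_{ik}\neq 0$, then $d_i+d_k>c=d_1$, which is impossible. Hence all $T^1_{ik}$ vanish, and $d_i=c/2$ for $i\geq 2$. For $i,j,k\geq 2$ we now have $d_i+d_k-d_j=c/2\neq 0$, so these components vanish too. Thus $T=0$ at $p$.
\end{proof}

Together with \S 3, this proves Theorem \ref{thm2}, and hence Theorem \ref{thm1}.

\vspace{0.3cm}

\section{BTP manifolds with nonconstant holomorphic sectional curvature}

Proposition \ref{prop-nil} also restricts the curvature of an arbitrary BTP metric. Recall that $g$ is balanced exactly when the Chern torsion is trace-free, that is, when $\tr L_x=0$ for all $x$ at every point.

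\begin{corollary} \label{cor}
Let $(M^n,g)$ be a connected BTP manifold. Suppose that $g$ is not balanced, or that the values of $T$ span $T^{1,0}M$. Then at every point of $M$ there is a direction in which $H$ vanishes.
\end{corollary}

\begin{proof}
Suppose that $H$ has no zero at $p$. By Proposition \ref{prop-nil} and Engel's theorem, $(V,T)$ is nilpotent. Hence $\tr L_x=0$ for all $x\in V$, and the values of $T$ span a proper subspace of $V$. Bismut parallel transport preserves $T$, so the same holds at every point. This contradicts either hypothesis.
\end{proof}

The second hypothesis says that the tensor $B$ of \cite{WZ} has full rank. The compact fivefold with full-rank $B$ constructed in \cite[\S 6]{WZ} has a direction with $H=0$, and Corollary \ref{cor} shows that every such example must have one.

\vspace{0.3cm}

\end{document}
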